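\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref,enumitem}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cc}[1]{\overline{[#1,#1]}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Exact sums of commutators and half the nuclear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05}

\begin{document}
\begin{abstract}
It is shown that in an arbitrary C*-algebra of nuclear dimension $m$, a selfadjoint element annihilated by the bounded traces is exactly a sum of $\lfloor m/2\rfloor+15$ self-commutators, with norm control. In particular, the linear span of the commutators is closed. The bound is optimal up to the additive constant. For subhomogeneous C*-algebras $\lfloor m/2\rfloor+2$ terms suffice, and when there are no representations of small dimension $13$ terms suffice.
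\end{abstract}
\maketitle

\section{Introduction}
The selfadjoint elements of a C*-algebra $A$ on which every bounded trace vanishes form a real Banach space $A_0$. Cuntz and Pedersen \cite{CP} represented each element of $A_0$ as a convergent series of self-commutators $[x^*,x]$. Whether a finite sum will do, and how long it must be, has been studied in \cite{Fac,Tho,Pop,Mar}, among other places. Robert \cite{Rob15} tied these questions to the nuclear dimension $m$ of $A$. His main theorem approximates each $a\in A_0$ by sums of $m+1$ self-commutators with $\|x\|^2\leq 2\|a\|$. He also obtained exact sums of $O(m^3)$ self-commutators when $A$ is unital and has neither finite dimensional representations nor simple purely infinite quotients. We remove the approximation, dispense with these three hypotheses, and find the correct dependence on $m$:

\begin{theorem}\label{main}
Let $A$ be a C*-algebra of nuclear dimension at most $m$. Every $a\in A_0$ can be written as
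\[
a=\sum_{j=1}^{\lfloor m/2\rfloor+15}[x_j^*,x_j],\qquad \|x_j\|^2\leq C_m\|a\|,
\]
where $C_m$ depends only on $m$. Moreover, every element of $\cc A$ is a sum of $\lfloor m/2\rfloor+15$ commutators. In particular, the linear span $[A,A]$ of the commutators is closed.
\end{theorem}

The examples in \cite{PP} and \cite[Section 6]{Rob15} show that $\lfloor m/2\rfloor+1$ terms can be necessary, even for approximation (Example \ref{lower}). So the least number of terms that works in nuclear dimension $m$, for exact and for approximate sums alike, is $m/2+O(1)$. We do not determine the additive constant, and our $C_m$ is not explicit. The exactness in Theorem \ref{main} is an improvement for every $m$; the count falls below $m+1$ once $m\geq 29$.

Bounds independent of $m$ are known under regularity assumptions. Ng and Robert \cite{NR} proved that seven commutators suffice in a pure C*-algebra whose quasitraces are traces. By the recent preprint \cite{OA1}, this covers the separable C*-algebras of finite nuclear dimension with no elementary subquotients, since these are $\mathcal Z$-stable. For certain simple C*-algebras a single commutator is enough \cite{CM,Bur}. Those results do not apply in the presence of elementary subquotients, and it is there that the dimension matters. Theorem \ref{main} comes from the next two theorems, which deal with small and large representations respectively.

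\begin{theorem}\label{small}
If $A$ is subhomogeneous and has nuclear dimension at most $m$, then every element of $A_0$ is a sum of $\lfloor m/2\rfloor+2$ self-commutators.
\end{theorem}

This is within one of the lower bound. The proof combines the kind of dimension count used by Thiel for the generator rank \cite{Thi} with a quantitative general position argument, which is what makes the sum exact.

\begin{theorem}\label{large}
For each $m$ there is a number $R(m)$ with the following property. If $A$ has nuclear dimension at most $m$ and no irreducible representation of dimension less than $R(m)$, then every element of $A_0$ is a sum of $13$ self-commutators.
\end{theorem}

Theorem \ref{large} rests on a divisibility property of the Cuntz semigroup (Theorem \ref{div}), whose proof builds on work of Winter \cite{Win} and of Robert and Tikuisis \cite{RT}; see also \cite{APTV}. For algebras without elementary subquotients that property follows from \cite{OA1}, but we need it for elements whose rank is finite and large. We also use Fack's method \cite{Fac}, a decomposition along an approximate unit in the spirit of \cite{NR}, and a variant of Marcoux's reduction by matrices \cite{Mar}. No result of \cite{OA1} is used in the proofs.

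\section{Preliminaries}\label{prelim}
Ideals are closed and two-sided. The space $\cc A=A_0+iA_0$ is the common kernel of the bounded traces. Since bounded traces extend from ideals, $I\cap\cc A=\cc I$ for every ideal $I$. Put
\[
\Sigma_N(A)=\Big\{\sum_{j=1}^N[g_j,y_j] : g_j=g_j^*\in A,\ y_j\in A\Big\}.
\]
Every commutator is in $\Sigma_2(A)$. A selfadjoint element of $\Sigma_N(A)$ is a sum of $N$ self-commutators. Indeed, taking real parts we may assume that $y_j=ik_j$ with $k_j$ selfadjoint, and $[x^*,x]=2i[g,k]$ for $x=g+ik$. We write $\Tr\colon M_n(A)\to A$ for the sum of the diagonal entries, so that $\Tr[X,Y]=\sum_{i,j}[X_{ij},Y_{ji}]$.

Two identities will be used often. The first is
\begin{equation}\label{leibniz}
[pq,y]=[p,qy]+[q,yp].
\end{equation}
For the second, let $g$ be selfadjoint and let $F(s)=\int\widehat F(t)e^{its}dt$ be a compactly supported $C^2$ function. From $[e^{itg},y]=it[g,\int_0^1e^{istg}ye^{i(1-s)tg}ds]$ we get
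\begin{equation}\label{smooth}
[F(g),y]=[g,y'],\qquad\text{with } y'\in A,\quad \|y'\|\leq\|y\|\int|t\widehat F(t)|\,dt.
\end{equation}

Order zero maps are always completely positive and contractive. If $\phi\colon M_n\to A$ has order zero and $E=\her(\phi(e_{11}))$, then $\her(\phi(1))\cong E\otimes M_n$, with $\phi(y)$ corresponding to $\phi(e_{11})\otimes y$. Order zero maps on $M_n$ lift from quotients \cite{Lor}.

Nuclear dimension at most $m$ means that $\mathrm{id}_A$ is a pointwise limit of maps $\sum_{k=0}^m\phi^k\psi^k$, where $\psi^k\colon A\to F^k$ is completely positive and contractive, $F^k$ is finite dimensional, and $\phi^k\colon F^k\to A$ has order zero. This property passes to hereditary subalgebras, quotients, $c_0$-sums and $A\otimes\mathcal K$. Every countable subset of $A$ lies in a separable subalgebra with the same property. The spectrum of a separable homogeneous C*-algebra with this property has covering dimension at most $m$. All this is in \cite[Section 2]{WZ}. It is therefore enough to prove the three theorems for separable algebras. \emph{From now on, all algebras named $A$, $I$ or $Q$ are separable and have nuclear dimension at most $m$.}

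We refer to \cite[Section 2]{APTV} for the Cuntz semigroup $\Cu(A)$, the way-below relation $\ll$, and functionals. For $x\in\Cu(A)$, $\widehat x$ is the function $\lambda\mapsto\lambda(x)$ on the functionals. As $A$ is nuclear, every functional is the dimension function $d_\tau$ of a lower semicontinuous trace $\tau$ \cite{ERS,Haa,BK}. For a hereditary subalgebra $D$, we write $[D]$ for the class of a strictly positive element of $D$. Each irreducible representation $\pi$ gives a functional $\rk_\pi$, the rank in $\pi$. We call $x$ \emph{$R$-large} if $\rk_\pi(x)$ is either $0$ or at least $R$, for every $\pi$. For $x=[D]$, this says that $D$ has no irreducible representation of dimension less than $R$. If $x$ is $2R$-large, $w\leq x$ and $\widehat x\leq2\widehat w$, then $w$ is $R$-large.

The following known facts will be needed.
\begin{enumerate}[label=(P\arabic*)]
\item\label{comp} If $\widehat x\leq\gamma\widehat y_i$ for $i=0,\dots,m$ and some $\gamma<1$, then $x\leq y_0+\dots+y_m$ (\cite{Rob11}; for this form see \cite[Sections 2 and 3]{APTV}).
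\item\label{cpt} If $x'\ll x$, $\widehat x\leq\alpha\widehat y$ and $\beta>\alpha$, then $\widehat{x'}\leq\beta\widehat{y'}$ for some $y'\ll y$ \cite[Lemma 2.2.5]{Rob13}.
\item\label{o5} If $z'\ll z\ll\tilde z$ and $2\tilde z\leq x$, then there is $w$ with $z'+w\leq x\leq z+w$ and $x\leq2w$. This follows from axiom (O5) \cite[Section 2]{APTV}.
\item\label{o6} If $x'\ll x\leq y+z$, then $x'\leq y+t$ for some $t$ with $t\leq x$ and $t\leq z$ \cite[Proposition 5.1.1]{Rob13}.
\item\label{cones} If $[D]$ is $k$-large and $x'\ll[D]$, then there are order zero maps $\phi_1,\dots,\phi_{2m+2}\colon M_k\to D$ with $x'\leq\sum_j[\phi_j(1)]$ \cite[Proposition 3.2(i)]{RT}.
\item\label{realize} If $y'\ll y$ and $ny\leq[D]$, then there is an order zero map $\phi\colon M_n\to D$ with $y'\leq[\phi(e_{11})]$ \cite[Lemma 2.4]{RR}.
\item\label{quot} The images of $x$ and $y$ in $\Cu(A/J)$ satisfy $x\leq y$ if and only if $x\leq y+\infty[J]$ in $\Cu(A)$ \cite{CRS}.
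\end{enumerate}

\section{Proof of Theorem \ref{small}}\label{secsmall}
We use two facts from dimension theory \cite{Eng}. A map from a compact metrizable space of dimension at most $m$ into a finite simplicial complex can be pushed into the $m$-skeleton, each point moving within a simplex that contains it. An open cover of a separable metrizable space of dimension at most $m$ has a locally finite open refinement made of $m+1$ families of pairwise disjoint sets.

\begin{lemma}\label{genpos}
Let $Z\subseteq\R^d$ be semialgebraic, with $\dim Z<d-m$, and let $\epsilon>0$. There is $\delta\in(0,\epsilon]$ with the following property. If $K$ is compact metrizable, $\dim K\leq m$, and $f\colon K\to\R^d$ is continuous with image of diameter at most $3$, then there is a continuous $f'$ with $|f'-f|\leq\epsilon$ and $\dist(f'(K),Z)\geq\delta$.
\end{lemma}
\begin{proof}
Let $S$ be the $m$-skeleton of a triangulation of $[-3,3]^d$ of mesh less than $\epsilon/2$. The semialgebraic set $Z-S$ has dimension less than $d$. So it lies in the zero set of a nonzero polynomial $P$, say of degree $e$. The unit sphere of the space of polynomials of degree at most $e$ is compact. Hence there is $\delta\in(0,\epsilon]$ such that each nonzero polynomial of degree at most $e$ has no zeros on some ball $B(v,\delta)$ with $|v|\leq\epsilon/2$.

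Given $f$, pick $x\in f(K)$ and move $f$ by at most $\epsilon/2$ to a map $f_1\colon K\to x+S$. Choose $v$ as above for the polynomial $P(x+\cdot)$. Then $\dist(x+v,Z-S)\geq\delta$, and $f'=f_1+v$ works.
\end{proof}

Put $N=\lfloor m/2\rfloor+2$, so that $2(N-1)>m$. For $k\geq2$, let $H$ be the space of $N$-tuples of selfadjoint $k\times k$ matrices, with the Hilbert--Schmidt norm $|\cdot|$. Let $Z\subseteq H$ be the closed semialgebraic cone of tuples that commute with a nontrivial projection. The pairs consisting of a projection of rank $p$ and a tuple commuting with it form a set of dimension $Nk^2-2p(k-p)(N-1)$. So $Z$ has codimension greater than $m$.

For $g\in H$, define $T_g\colon M_k^N\to\mathfrak{sl}_k$ by $T_g\eta=\sum_j[g_j,\eta_j]$. Its adjoint is $\xi\mapsto([g_j,\xi])_j$. A traceless selfadjoint $\xi$ with $|\xi|=1$ has two consecutive eigenvalues at distance at least $k^{-3/2}$. If $P$ is the spectral projection at this gap, then
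\[
|T_g^*\xi|\geq k^{-3/2}|([g_j,P])_j|\geq k^{-3/2}\dist(g,Z).
\]
Separating real and imaginary parts gives the same bound for all unit vectors $\xi\in\mathfrak{sl}_k$. Thus, for $g\notin Z$, the map $T_g$ has the right inverse $T_g^+=T_g^*(T_gT_g^*)^{-1}$, and
\begin{equation}\label{gap}
\|T_g^+\|\leq k^{3/2}/\dist(g,Z).
\end{equation}
This right inverse is continuous in $g$ and equivariant under unitary conjugation.

\begin{proposition}\label{propsmall}
If $A$ is subhomogeneous, then $\cc A=\Sigma_N(A)$ for $N=\lfloor m/2\rfloor+2$.
\end{proposition}
\begin{proof}
The common kernel of the characters contains $\cc A$ and has no characters. So we may assume that $A$ has none. Call a selfadjoint $N$-tuple $g$ in $A$ \emph{separating} if $\pi(g)$ is irreducible for each irreducible $\pi$, and inequivalent $\pi$ give unitarily inequivalent tuples. In that case $\sigma(g)$ generates the algebra $\sigma(A)$ for every finite dimensional representation $\sigma$, by the double commutant theorem.

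We show that each $a\in\cc A$ equals $\sum_j[g_j,y_j]$ with $g$ separating. We use induction on a bound $k$ for the dimensions of the irreducible representations. If $k=1$, then $A=0$.

Let $k\geq2$, and let $J$ be the common kernel of the irreducible representations of dimension less than $k$. Then $J$ is the algebra of sections vanishing at infinity of a locally trivial $M_k$-bundle over a second countable locally compact space $X$, with $\dim X\leq m$. Elements of $A$ give bounded continuous sections. Solve the problem in $A/J$ and lift the solution to tuples $g,y$ in $A$, with $g$ selfadjoint. Then $r=a-\sum_j[g_j,y_j]$ belongs to $J$ and is traceless at each point. Choose a strictly positive $\rho\in C_0(X)$ with $\rho\geq|r|^{1/2}$.

\emph{Step 1: there are $\delta>0$ and a continuous section $w$ of the bundle with fibre $H$ such that $|w|\leq1/2$ and $\dist(g+\rho w,Z)\geq2\delta\rho$.}

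Put $f=g/\rho$. Take a locally finite cover of $X$ by relatively compact open sets $U$, such that over $\overline U$ the bundle is trivial and $f$ has oscillation at most $1$. Arrange that it splits into disjoint families $\mathcal U_0,\dots,\mathcal U_m$. Choose continuous $\chi_U\colon X\to[0,1]$, supported in $U$, such that the sets $\{\chi_U=1\}$ cover $X$. Let $\epsilon_0=1/4$, let $\delta_i$ correspond to $\epsilon_i$ in Lemma \ref{genpos}, and let $\epsilon_{i+1}=\delta_i/4$.

We modify $f$ in $m+1$ rounds. In round $i$, apply the lemma with $\epsilon_i$ to the current section on $\overline U$, for each $U\in\mathcal U_i$, and add $\chi_U$ times the resulting correction. The total correction $w$ is at most $1/3$ at every stage, so the diameter condition in the lemma always holds. After round $i$, the distance to $Z$ is at least $\delta_i$ on $\{\chi_U=1\}$ for $U\in\mathcal U_i$. The later rounds change it by at most $\delta_i/3$. So $\delta=\delta_m/3$ works.

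\emph{Step 2: after changing $w$ by less than $\delta$, the tuple $g'=g+\rho w$ is separating.}

Let $K,K'\subseteq X$ be disjoint compact sets over which the bundle is trivial. Consider the bounded sections $w$ such that $g'(x)$ and $g'(x')$ are inequivalent for all $x\in K$ and $x'\in K'$. They form an open set. It is also dense. Indeed, a small change over $K\cup K'$ makes $g'$ map $K$ and $K'$ into polyhedra $S,S'\subseteq H$ of dimension at most $m$. The unitary orbit $\mathcal O$ of $S$ has dimension at most $m+k^2-1$, so
\[
\dim(\mathcal O-S')\leq2m+k^2-1<Nk^2.
\]
A small translation over $K'$ therefore moves $S'$ off $\mathcal O$. These changes extend to $X$ by Tietze's theorem. Countably many products $K\times K'$ cover the complement of the diagonal in $X\times X$, so Baire's theorem completes this step.

We now have $|w|\leq1$, $\dist(g',Z)\geq\delta\rho$, and $g'-g\in J^N$.

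\emph{Step 3: correcting $y$.} Define a continuous section by
\[
y'=T_{g'}^+\Big(r-\rho\sum_j[w_j,y_j]\Big).
\]
We claim that it vanishes at infinity. Otherwise there are $x_\nu\to\infty$ with $|y'(x_\nu)|$ bounded below. Passing to a subsequence, we may assume that the corresponding representations $A\to M_k$ converge pointwise to a representation $\sigma$, which vanishes on $J$. Since $g$ is separating in $A/J$, there are noncommutative polynomials $P_j$ with $\sigma(y_j)=P_j(\sigma(g))$. So $y_j-P_j(g')$ tends to $0$ along $(x_\nu)$. By \eqref{leibniz}, $\sum_j[w_j,P_j(g')]=T_{g'}\eta$ for a bounded section $\eta$. Now \eqref{gap} and $\|T_{g'}^+T_{g'}\|\leq1$ give
\[
|y'|\leq\rho|\eta|+\frac{k^{3/2}}{\delta}\Big(\frac{|r|}{\rho}+2\sum_j|y_j-P_j(g')|\Big).
\]
The right side tends to $0$ along $(x_\nu)$, a contradiction.

Thus $y'\in J^N$. The element $a-\sum_j[g_j',y_j+y_j']$ lies in $J$ and vanishes at every point of $X$, so it is zero.
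\end{proof}

This proves Theorem \ref{small}.

\section{Dividing large elements}\label{secdiv}
The goal of this section is the following theorem.

\begin{theorem}\label{div}
For all $m$ and $n\geq1$ there is $R$ such that, whenever $x\in\Cu(A)$ is $R$-large and $x'\ll x$, there is $y$ with $ny\leq x$ and $x'\leq(n+1)y$.
\end{theorem}

The construction of full orthogonal elements in \cite[Lemma 3.4]{RT} breaks down on unital quotients without traces, so we treat these first. The next lemma uses the device, taken from \cite{RT}, of amplifying corners of order zero maps to get approximately central elements. The lemma after it extracts orthogonal elements from commuting copies. Stronger results of that kind, for infinite tensor powers, appear in \cite{OA2}; we give a direct proof of what is needed here.

Put $\kappa=1/(2m+2)$ and $M=2(m+1)^2$.

\begin{lemma}\label{central}
Let $Q$ be unital, with no finite dimensional representations. Given a finite set $\mathcal F\subseteq Q$ and $\epsilon>0$, there are contractions $z_1,\dots,z_M\in Q$ such that $z_i^2=0$, $\|[z_i,x]\|<\epsilon$ for $x\in\mathcal F$, and $\max_i\|\pi(z_i)\|\geq\kappa$ for every irreducible representation $\pi$.
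\end{lemma}
\begin{proof}
Write $\theta^k=\phi^k\psi^k$ for the terms of a nuclear dimension approximation. Along a sequence of approximations, these define completely positive maps into the sequence algebra whose sum is a homomorphism. By Arveson's Radon--Nikodym theorem, each of these maps satisfies $\theta^k(x)=x\theta^k(1)=\theta^k(1)x$. So we can fix an approximation such that $\|\sum_k\theta^k(1)-1\|<1/2$, and such that both $x\theta^k(1)$ and $\theta^k(1)x$ are within $\kappa\epsilon/2$ of $\theta^k(x)$ for $x\in\mathcal F$.

For a simple summand $F_b$ of $F^k$, identify $\her(\phi^k(1_b))$ with $E_b\otimes F_b$, so that $\phi^k(y)=t_b\otimes y$ for $y\in F_b$. Let $s_b$ be the component of $\psi^k(1)$ in $F_b$. Let $H_b$ be the commutator ideal of $\her((t_b-\kappa)_+)$; it has no characters. From now on we keep only the indices $b$ with $\|s_b\|>\kappa$.

Let $\pi$ map $Q$ onto a simple quotient. For some $k$ and $b$ we have $\|\pi(t_b)\|\cdot\|s_b\|>\kappa$. Nonzero hereditary subalgebras of $\pi(Q)$ are noncommutative, so $\pi(H_b)\neq0$. Hence the $H_b$ together generate $Q$ as an ideal. Since $Q$ is unital, there are $x_b\ll[H_b]$ whose sum is full. Apply \ref{cones} in $H_b$, with $2\times2$ matrices and an element between $x_b$ and $[H_b]$. After functional calculus on the order zero maps, we get square-zero contractions $\zeta_{b,j}\in H_b$, $1\leq j\leq2m+2$, such that every irreducible $\pi$ has $\|\pi(\zeta_{b,j})\|=1$ for some $b$ and $j$. Put
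\[
z_{k,j}=\sum_b\zeta_{b,j}\otimes s_b,
\]
where the sum is over the retained summands of $F^k$. These are $M$ square-zero contractions, and they satisfy the condition on norms.

The element $u=\sum_bt_b^{-1}\zeta_{b,j}\otimes1$ is well defined and has norm at most $1/\kappa$. We have $\theta^k(1)u=z_{k,j}$ and $\theta^k(x)u=\sum_b\zeta_{b,j}\otimes\psi^k(x)_b$. So $xz_{k,j}$ is within $\epsilon/2$ of the last sum. By symmetry, so is $z_{k,j}x$.
\end{proof}

\begin{lemma}\label{traceless}
Let $Q$ be unital, with no tracial states.
\begin{enumerate}[label=\upshape(\roman*)]
\item The full selfadjoint elements are dense in the selfadjoint part of $Q$.
\item If $u\in Q_+$ is full, then $2[1]\leq[u]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. Suppose that $v\in Q_+$ has norm $1$ in every irreducible representation, and let $\epsilon>0$. Then
\[
\|\pi(vf)\|\geq\|\pi(f)\|-\epsilon
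\]
for all $\pi$ and all sufficiently central contractions $f\in Q$. Otherwise an ultraproduct yields a unital representation $\sigma$ of $Q$ and an operator $f\in\sigma(Q)'$ with $\|\sigma(v)f\|<\|f\|$. This is impossible. Indeed, in an irreducible representation of $C^*(\sigma(Q),ff^*)$ in which $ff^*$ keeps its norm, $ff^*$ is a scalar and $\sigma(v)$ has norm $1$.

Let $G\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\kappa^2/2]$ and to $1$ on $[\kappa^2,\infty)$. For a tuple $z$ as in Lemma \ref{central}, the element $v(z)=G(\sum_iz_i^*z_i)$ has norm $1$ in every irreducible representation. Put $\lambda=\kappa^2/(2M^3)$, and fix $L$ with $2ML^{-1/2}<\lambda/(8m+8)$.

For each $\nu\geq1$, choose successively such tuples $z^{1,\nu},\dots,z^{L,\nu}$. We require each tuple to commute within $1/\nu$ with the first $\nu$ terms of a dense sequence in $Q$, and with the earlier tuples and their adjoints. By the observation, we can also take each tuple so central that
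\begin{equation}\label{product}
\|\pi(v(z^{1,\nu})\cdots v(z^{L,\nu}))\|\geq1/2\quad\text{for all irreducible }\pi.
\end{equation}
Put
\[
a_{i,\nu}=\frac1L\sum_{l=1}^L\big(z_i^{l,\nu}+(z_i^{l,\nu})^*\big),\qquad q_\nu=\sum_{i=1}^Ma_{i,\nu}^2.
\]

Let $(\pi_\nu)$ be any sequence of irreducible representations. Pass to the ultraproduct of the $\pi_\nu(Q)$ along a fixed free ultrafilter, dropping the index $\nu$. The image of $Q$ and the unital C*-algebras $D_l$ generated by the tuples $z^l$ commute with each other. By \eqref{product}, the C*-algebra that they generate has an irreducible representation that kills no $v(z^l)$. In it they generate commuting factors, so the algebraic tensor product of their images is represented faithfully. By the minimality of the spatial norm, we get a homomorphism onto the spatial tensor product
\[
\bar Q\otimes\bar D_1\otimes\dots\otimes\bar D_L
\]
of these images. Bars will denote images under this homomorphism.

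For each $l$, some $\bar z_i^l$ has norm at least $\gamma=\kappa/\sqrt{2M}$. The same $i$ works for at least $L/M$ values of $l$. As $\bar z_i^l$ has square zero, the spectrum of $\bar z_i^l+(\bar z_i^l)^*$ contains $\pm\|\bar z_i^l\|$. Consider the vectors $\mu=(\omega(\bar a_i))_{i=1}^M\in\R^M$, where $\omega$ runs through the product states. They form a convex set, and two of them are at distance at least $2\gamma/M$. By the parallelogram law, $|\mu|^2$ takes all values in an interval of length $\gamma^2/M^2=\lambda$.

In a product state each $\bar a_i$ has variance at most $1/L$. So its GNS vector $\xi$ satisfies $\|\bar a_i\xi-\mu_i\xi\|\leq L^{-1/2}$, whence $\|\bar q\xi-|\mu|^2\xi\|\leq2ML^{-1/2}$. It follows that \emph{the spectrum of $\bar q$ comes within $\lambda/(8m+8)$ of each point of an interval of length $\lambda$.} In particular, $\bar q$ is not a scalar.

(i) Let $h\in Q$ be selfadjoint and $\epsilon>0$. If no $h+\epsilon q_\nu$ were full, we could choose each $\pi_\nu$ to kill it. Then $\bar h\otimes1+\epsilon(1\otimes\bar q)=0$, which forces $\bar q$ to be a scalar. Since $\|q_\nu\|\leq M$, this proves (i).

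(ii) Fix pairwise orthogonal continuous functions $f_0,\dots,f_m\colon\R\to[0,1]$ of period $\lambda/2$, each equal to $1$ on a closed interval of length $\lambda/(4m+4)$. Then $\|f_j(\bar q)\|=1$ for every $j$ and every choice of $(\pi_\nu)$. Put
\[
\beta=\inf_\pi\|\pi(u)\|>0,\qquad b_{j,\nu}=f_j(q_\nu)^{1/2}uf_j(q_\nu)^{1/2}.
\]
We have $\|\bar u\otimes f_j(\bar q)\|\geq\beta$ for every choice of $(\pi_\nu)$. So, for all $\nu$ in a set of the ultrafilter, every $(b_{j,\nu}-\beta/2)_+$ is full. The $b_{j,\nu}$, $0\leq j\leq m$, are pairwise orthogonal. For large $\nu$ their sum is within $\beta/2$ of $\her(u)_+$. Thus $[u]$ dominates a sum of $m+1$ full elements. Every nonzero functional is infinite on full elements, so \ref{comp} gives $2[1]\leq[u]$.
\end{proof}

The next two lemmas follow \cite[Lemmas 3.4 and 3.6]{RT}, with Lemma \ref{traceless} taking the place of the finiteness hypothesis made there. Put $K_1=16(m+1)^2$.

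\begin{lemma}\label{halving}
Let $x\in\Cu(A)$ be $4(m+1)$-large and let $x'\ll x$. There are $u$ and $w$ with $u+w\leq x$, $x'\leq K_1u$ and $\widehat x\leq2\widehat w$.
\end{lemma}
\begin{proof}
Write $x=[c]$ and $D=\her(c)$. Apply \ref{cones} with $k=4(m+1)$ to an element between $x'$ and $x$, and put $d=\sum_j\phi_j(e_{11})$. Then
\[
4(m+1)[d]\leq2(m+1)x,\qquad x'\leq8(m+1)^2[(d-3\eta)_+]
\]
for some $\eta>0$. Let $Q_0$ be the quotient of $D$ by the ideal generated by $(\eta-d)_+D$. If $Q_0\neq0$, then $d\geq\eta$ in the multiplier algebra of $Q_0$. So $Q_0$ is unital, and the first inequality shows that it has no tracial states. By Lemma \ref{traceless}(i), there is a selfadjoint $e\in D$ with $\|e\|<\eta$ such that
\[
h=d-2\eta+e\in D^\sim
\]
has full image in $Q_0$. If $Q_0=0$, take $e=0$.

We have $d-3\eta\leq h\leq d-\eta$. Thus $h_+\in D$ and $[(d-3\eta)_+]\leq[h_+]$. Also, $\eta/2\leq(d-\eta/2)_++h_-$. Putting $w_0=[h_-^{1/2}ch_-^{1/2}]$, we get
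\begin{equation}\label{sandwich}
[h_+]+w_0\leq x\leq[(d-\eta/2)_+]+w_0.
\end{equation}

Let $Q$ be the quotient of $D$ by the ideal generated by $w_0$. There $h\geq0$, and so $d\geq\eta$. Hence $Q$ is a quotient of $Q_0$, and $h_+$ is full in $Q$. Suppose that $Q\neq0$. By Lemma \ref{traceless}(ii), the image of $\her(h_+)$ contains a copy of $M_2$ whose minimal projections are full in $Q$. Lift it to an order zero map $\chi\colon M_2\to\her(h_+)$. If $Q=0$, take $\chi=0$.

Put $z'=[(\chi(e_{11})-1/2)_+]$. By \ref{o5}, there is $u$ with $z'+u\leq[h_+]\leq2u$. Put $w=w_0+z'$. Then $u+w\leq x$ and $x'\leq K_1u$, and $w$ is full in $D$. So a finite multiple of $w$ dominates $[(d-\eta/2)_+]$. If a functional $\lambda$ is finite on $w$, then it is finite on $x$ by \eqref{sandwich}, and $\lambda(x)\leq\lambda(x)/2+\lambda(w)$. This gives $\widehat x\leq2\widehat w$.
\end{proof}

Put $K=2^{m+3}(m+1)K_1$.

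\begin{lemma}\label{rough}
Let $x\in\Cu(A)$ be $Kn$-large and let $x'\ll x$. There is $y$ with $ny\leq x$ and $x'\leq Kny$.
\end{lemma}
\begin{proof}
By \ref{cones}, there is $y_1$ with $x'\ll Kny_1\leq2(m+1)x$. Choose $y\ll y_1$ with $x'\leq Kny$. Then choose $x''\ll x$ with $Kny\leq2(m+1)x''$.

Put $w_0=x$. Suppose that $i\leq m$, $w_i\leq x$ and $\widehat x\leq2^i\widehat w_i$. Then $w_i$ is $4(m+1)$-large. By \ref{cpt}, $\widehat{x''}\leq2^{i+1}\widehat{w'}$ for some $w'\ll w_i$. Lemma \ref{halving} gives $u_i$ and $w_{i+1}$ with
\[
u_i+w_{i+1}\leq w_i,\qquad \widehat w_i\leq2\widehat w_{i+1},\qquad \widehat{x''}\leq2^{m+1}K_1\widehat u_i.
\]
Thus $n\widehat y\leq\widehat u_i/2$ for $i=0,\dots,m$. By \ref{comp}, $ny\leq\sum_iu_i\leq x$.
\end{proof}

It remains to remove the factor $K$. As in \cite{Win}, we do this by repeatedly dividing what is left over.

\begin{proof}[Proof of Theorem \ref{div}]
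It suffices to get $ny\leq x$ and $x'\leq(n+m+1)y$. Indeed, we can then apply this with $n(m+1)$ in place of $n$, and multiply $y$ by $m+1$.

Put $r=8Kn$, $s=r^22^r$ and $R=2^{r+1}Kns$. Let $w_0=x$, and choose $v_0$ with $x'\ll v_0\ll w_0$. For $i=1,\dots,r$ we construct $y_i$, $e_i$ and $v_i\ll w_i$ such that
\begin{gather}
ny_i+w_i\leq w_{i-1}\leq2w_i,\qquad v_i\leq v_{i-1}\leq2Kny_i,\qquad 2se_i\leq x,\label{ind1}\\
x'\ll\sum_{j=1}^i(ny_j+e_j)+v_i.\label{ind2}
\end{gather}

The element $w_{i-1}$ is $2Kns$-large. By Lemma \ref{rough}, there is $t$ with $2nst\leq w_{i-1}$ and $v_{i-1}\ll2Knst$. Choose $t_0\ll t_1\ll\dots\ll t_s\ll t$ with $v_{i-1}\leq2Knst_0$. Put
\[
y_i=t_0+\dots+t_{s-1},\qquad e_i=nt_s,\qquad z=n(t_1+\dots+t_s).
\]
Then $ny_i\ll z\ll nst$ and $z\leq ny_i+e_i$. By \ref{o5}, there is $w_i$ with
\[
ny_i+w_i\leq w_{i-1}\leq ny_i+e_i+w_i,\qquad w_{i-1}\leq2w_i.
\]
Relation \eqref{ind2} for $i-1$ remains true when $v_{i-1}$ is replaced by some $v\ll v_{i-1}$. By \ref{o6}, $v\leq ny_i+e_i+v'$ for some $v'\leq v_{i-1},w_i$. A large enough $v_i\ll v'$ satisfies \eqref{ind2}. This completes the construction.

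Put $Y=\sum_iy_i$ and $e=\sum_ie_i$. From \eqref{ind1} we get
\[
nY+w_r\leq x\leq2^rw_r,\qquad \widehat v_r\leq\frac{2Kn}{r}\widehat Y=\frac14\widehat Y,\qquad \widehat e\leq\frac{r2^r}{2s}\widehat w_r=\frac1{2r}\widehat w_r.
\]
Choose $e'\ll e$ with $x'\leq nY+e'+v_r$. By \ref{cpt}, $\widehat{e'}\leq\widehat{w'}/r$ for some $w'\ll w_r$. By Lemma \ref{rough}, there is $y_0$ with $ny_0\leq w_r$ and $w'\leq Kny_0$. Then $y=Y+y_0$ satisfies $ny\leq x$ and $\widehat{e'}+\widehat v_r\leq\widehat y/4$. So $e'+v_r\leq(m+1)y$ by \ref{comp}, and $x'\leq(n+m+1)y$.
\end{proof}

\section{Passing to a small corner}\label{seccorner}
Theorem \ref{div} only controls compactly contained elements, whereas exact sums involve the whole algebra. In this section we cut the algebra into spectral bands and apply the theorem in each band. A band can have small representations even if the algebra has none. The following lemma takes care of this.

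\begin{lemma}\label{ranks}
Let $x,z\in\Cu(A)$. If $\rk_\pi(x)<R\leq\rk_\pi(z)$ for all irreducible $\pi$, where $R$ is an integer, then $x\leq(m+1)z$.
\end{lemma}
\begin{proof}
Write $x=[a]$ and $z=[b]$, and let $a'=(a-\epsilon)_+$. By \ref{comp}, it suffices to show that $d_\tau(a')\leq\frac{R-1}{R}d_\tau(b)$ whenever $d_\tau(b)<\infty$. As $b$ is full, such a trace $\tau$ is bounded on $\her(a'+b)$. There it is an integral of extremal tracial states, so we may assume that it is extremal. We may also assume that $\tau(a')\neq0$. The finite factor given by $\tau$ then has a nonzero corner generated by the image of the subhomogeneous algebra $\her(a')$. So it is a matrix algebra. Thus $d_\tau$ is a multiple of some $\rk_\pi$ on $\her(a'+b)$, and the inequality holds.
\end{proof}

Given a hereditary subalgebra $E$ of $I$, we call $[V,Y]$ an \emph{$E$-commutator} if $V,Y^*\in\overline{EI}$. Put $\ell=3(m+1)^2$.

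\begin{proposition}\label{corner}
For each $n\geq2$ there is $R_0=R_0(m,n)$ with the following property. Suppose that $I$ has no irreducible representation of dimension less than $R_0$, and let $a\in\cc I$. Then there are order zero maps $\phi_0,\phi_1\colon M_n\to I$ and a decomposition
\[
a=[c,y]+S_0+S_1+\Tr(b),\qquad c\in I_+,\quad y\in I,\quad b\in\cc B.
\]
Here $B=\her(\phi_0(e_{11})\oplus\phi_1(e_{11}))\subseteq M_2(I)$, and $S_\sigma$ is a sum of $n+1+2\ell$ $E_\sigma$-commutators, where $E_\sigma=\her(\phi_\sigma(e_{11}))$.
\end{proposition}
\begin{proof}
Let $R$ be the integer given by Theorem \ref{div}, and put $R_0=3(n+1)R$.

\emph{Step 1: the bands.} Let $c\in I$ be a strictly positive contraction. There are $1>\epsilon_1>\epsilon_2>\dots$ tending to $0$ and a series $a=\sum_{l\geq1}\beta_l$, such that $\|\beta_l\|=O(8^{-l})$ and $\beta_l$ is a finite sum of commutators in $\her((c-\epsilon_l)_+)$. The set $\{\pi:\|\pi(c)\|\geq\epsilon_l\}$ is compact in the spectrum of $I$, and ranks are lower semicontinuous. So we can also arrange that $\pi((c-\epsilon_{l+1})_+)$ has rank at least $R_0$ on this set. Applying a homeomorphism of $[0,1]$ to $c$, we may assume that $\epsilon_l=2^{-l}$.

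Choose smooth $f,\tilde f\colon\R\to[0,1]$, compactly supported in $(1/2,2)$, with $\tilde ff=f$ and $\sum_{j\in\mathbb Z}f(2^jt)=1$ for $t>0$. For $j\geq0$ put
\[
p_j=f(2^jc),\qquad q_j=\tilde f(2^jc).
\]
Then $q_iq_j=0$ for $|i-j|\geq2$, and $p_0+\dots+p_l$ acts as a unit on $\her((c-2^{-l})_+)$.

Let $J_j\subseteq\her(q_j)$ be the common kernel of the irreducible representations of $\her(q_j)$ of dimension less than $R$. Put $x_j=[J_j]$. This element is $R$-large, and $\rk_\pi(x_j)=\rk_\pi([q_j])$ whenever the right side is at least $R$.

\emph{Step 2: an element of large rank everywhere.} The compact sets
\[
X_l=\{\pi:2^{-l}\leq\|\pi(c)\|\leq2^{-l+1}\},\qquad l\geq1,
\]
cover the spectrum of $I$. For $\pi\in X_l$, the operator $\pi(p_{l-1}+p_l+p_{l+1})$ acts as a unit on $\pi((c-2^{-l-1})_+)$. So one of $x_{l-1},x_l,x_{l+1}$ has rank at least $(n+1)R$ at $\pi$. Each $j$ is involved with at most three of the sets $X_l$. Hence, by compactness, there are $h_j\ll x_j$ such that every $\pi$ has $\rk_\pi(h_j)\geq(n+1)R$ for some $j$. By Theorem \ref{div}, there are $z_j$ with $nz_j\ll x_j$ and $h_j\leq(n+1)z_j$. Then $z=\sum_jz_j$ has rank at least $R$ at every $\pi$.

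\emph{Step 3: the order zero maps.} Apply Lemma \ref{ranks} in the quotient of $I$ by the ideal generated by $J_j$. With \ref{quot}, this gives $[q_j]\leq(m+1)z+\infty x_j$. If $t\leq[q_j]$ and $t\leq\infty x_j$, then $t\leq x_j$, because that ideal meets $\her(q_j)$ in $J_j$. So \ref{o6} gives $x_j'\ll x_j$ with
\[
[(q_j-1/2)_+]\leq(m+1)z+x_j'.
\]
We may assume that $nz_j\leq x_j'$. By Theorem \ref{div} and \ref{realize}, there is an order zero map $\chi_j\colon M_n\to J_j$ with $x_j'\leq(n+1)[\chi_j(e_{11})]$. For $\sigma\in\{0,1\}$ put
\[
\phi_\sigma=\sum_{j\equiv\sigma\ (\mathrm{mod}\ 2)}2^{-j}\chi_j.
\]
The summands have orthogonal ranges, so $\phi_\sigma$ has order zero. We have $nz\leq(n+1)([E_0]+[E_1])$, and hence $(m+1)z\leq\ell([E_0]+[E_1])$ by \ref{comp}. Therefore, for $j$ of parity $\rho$,
\[
[(q_j-1/2)_+]\leq(n+1+\ell)[E_\rho]+\ell[E_{1-\rho}].
\]
Since $q_jp_j=p_j$, this lets us write
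\begin{equation}\label{links}
p_j=\sum_{\alpha\in\Lambda_\rho}v_{j\alpha}^*v_{j\alpha},\qquad v_{j\alpha}\in\overline{E_{\sigma(\alpha)}I}.
\end{equation}
Here $\Lambda_0$ and $\Lambda_1$ are disjoint index sets, and $\Lambda_\rho$ has $n+1+\ell$ indices with $\sigma(\alpha)=\rho$ and $\ell$ indices with $\sigma(\alpha)=1-\rho$.

\emph{Step 4: the decomposition.} Put $a_j=\sum_{l\geq\max(j,1)}\beta_l$ and $w_{j\alpha}=a_jv_{j\alpha}^*$. Both have norm $O(8^{-j})$. By \eqref{links},
\begin{equation}\label{transfer}
a=\sum_ja_jp_j=\sum_{j,\alpha}v_{j\alpha}a_jv_{j\alpha}^*-\sum_{j,\alpha}[v_{j\alpha},w_{j\alpha}].
\end{equation}
For $\alpha\in\Lambda_\rho$, let $V_\alpha=\sum_{j\equiv\rho}2^{-j}v_{j\alpha}$. Then $v_{j\alpha}=2^jV_\alpha q_j$. By \eqref{leibniz},
\[
[v_{j\alpha},w_{j\alpha}]=[V_\alpha,2^jq_jw_{j\alpha}]+[q_j,2^jw_{j\alpha}V_\alpha].
\]
For fixed $\alpha$, the first terms add up to a single $E_{\sigma(\alpha)}$-commutator. By \eqref{smooth}, each second term has the form $[c,y_{j\alpha}]$ with $\|y_{j\alpha}\|=O(4^j8^{-j})$. So the last sum in \eqref{transfer}, with its sign, has the form $[c,y]+S_0+S_1$.

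Index the matrix units of $M_2$ by $\{0,1\}$, identify $I$ with $I\otimes e_{00}$, and put $\tilde v_{j\alpha}=v_{j\alpha}\otimes e_{\sigma(\alpha),0}$. The first sum in \eqref{transfer} is $\Tr(b)$, where
\[
b=\sum_l\ \sum_{j\leq l}\sum_\alpha\tilde v_{j\alpha}\beta_l\tilde v_{j\alpha}^*\in B.
\]
Fix $l$, and let $v$ and $v'$ range over the $\tilde v_{j\alpha}$ with $j\leq l$. For $u,u'\in\her((c-2^{-l})_+)$ we have
\[
\sum_vv[u,u']v^*=\sum_{v,v'}[vu(v')^*,\,v'u'v^*]\in[B,B].
\]
Hence $b\in\cc B$.
\end{proof}

\section{Some bound for exact sums}\label{secexact}
We now show that some number of commutators, depending only on $m$, always suffices. The proof alternates Propositions \ref{propsmall} and \ref{corner}, and then gathers orthogonal terms as in \cite{Fac}.

\begin{lemma}\label{step}
There are $N$ and $\Gamma$, depending only on $m$, with the following property. Let $a\in\cc{M_2(A)}$ and $\epsilon>0$. Then there are an order zero map $\phi\colon M_4\to M_2(A)$ and an element $b\in\cc B$, where $B=\her(\phi(e_{11}))$, such that $\|b\|<\epsilon$ and $a-b$ is a sum of $N$ commutators of elements of norm at most $\Gamma\|a\|^{1/2}$.
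\end{lemma}
\begin{proof}
At first we ignore all norms. Let $I$ be the common kernel of the irreducible representations of $A$ of dimension less than $R_0(m,4)$. Apply Proposition \ref{propsmall} to the image of $\Tr(a)$ in $A/I$, and lift the solution. The remainder is in $\cc I$, so Proposition \ref{corner} applies to it with $n=4$. We get $\phi=\phi_0\oplus\phi_1$ and $b\in\cc B$ such that $\Tr(a-b)$ is a sum of a number of commutators depending only on $m$.

For any $X\in M_2(A)$, the element $X-\Tr(X)\otimes e_{11}$ is a sum of four commutators. To see this, factor each entry as a product $xy$, and use $xy\otimes e_{ij}=[x\otimes e_{ij},y\otimes e_{jj}]$ for $i\neq j$, together with
\begin{equation}\label{move}
xy\otimes e_{11}-xy\otimes e_{22}=[x\otimes e_{12},y\otimes e_{21}]+[y\otimes e_{22},x\otimes e_{22}].
\end{equation}
So $a-b$ is a sum of $N'$ commutators, with $N'$ depending only on $m$.

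Next we claim that the entries of these commutators can be taken of norm at most $\Gamma'\|a\|^{1/2}$, with $\Gamma'$ depending only on $m$. If not, then for each $i$ there are $A_i$ and $a_i\in\cc{M_2(A_i)}$ for which $\Gamma'=i$ fails. By homogeneity we may take $\|a_i\|=1/i$. Apply what has been proved to $(a_i)_i$ in $M_2(\bigoplus_iA_i)$. The coordinates of the solution are bounded in norm, while $i\|a_i\|^{1/2}\to\infty$. This is a contradiction.

Now $\|b\|\leq(1+2N'\Gamma'^2)\|a\|$. Apply Robert's theorem \cite[Theorem 1.1]{Rob15}, recalled in the introduction, to the real and imaginary parts of $b$ in $B$. Subtracting $2(m+1)$ further commutators, of controlled norm, makes $\|b\|<\epsilon$.
\end{proof}

\begin{proposition}\label{finite}
There is $N_m$, depending only on $m$, such that every $a\in\cc A$ is a sum of $N_m$ commutators.
\end{proposition}
\begin{proof}
We construct subalgebras $C_1\supseteq C_2\supseteq\cdots$ of $M_4(A)$, each identified with $M_2(M_2(B_i))$ for some separable $B_i$ of nuclear dimension at most $m$. Let $D_i\cong M_2(B_i)$ and $D_i'$ be the upper left and lower right corners of $C_i$, and let $\theta_i\colon D_i\to D_i'$ be the canonical isomorphism. We also construct elements $a_i\in\cc{D_i}$.

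Start with $B_1=A$ and $a_1=a\otimes e_{11}$. Given $a_i$, apply Lemma \ref{step} in $D_i$ with $\epsilon=1/i$, obtaining $\phi$, $B$ and $b$. Put
\[
B_{i+1}=B,\qquad C_{i+1}=\theta_i(\her(\phi(1)))\cong M_4(B),\qquad a_{i+1}=\theta_i(b).
\]
Then $a_{i+1}\in\cc{D_{i+1}}$. Since $C_{i+1}\subseteq D_i'$, the algebras $D_i$ are pairwise orthogonal.

Write $b=xy$, with $x,y\in B$ of norm $\|b\|^{1/2}$, and use \eqref{move} for $b-\theta_i(b)$. We find that $a_i-a_{i+1}$ is a sum of $N+2$ commutators whose entries lie in the hereditary subalgebra generated by $D_i\cup D_{i+1}$. The norms of these entries tend to $0$ as $i\to\infty$. The hereditary subalgebras for odd $i$ are pairwise orthogonal, and so are those for even $i$. Adding the entries over each parity, we see that $a_1=\sum_i(a_i-a_{i+1})$ is a sum of $2(N+2)$ commutators in $M_4(A)$. Applying $\Tr$ gives the result, with $N_m=32(N+2)$.
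\end{proof}

\section{Counting the commutators}\label{seccount}
The number $N_m$ can now be absorbed into the size of a matrix. The next lemma is a nonunital variant of the reduction in \cite{Mar}.

\begin{lemma}\label{pack}
Let $\phi\colon M_n\to I$ have order zero, with $n\geq2$, and let $E=\her(\phi(e_{11}))$. Every sum of at most $2n$ $E$-commutators belongs to $\Sigma_6(I)$.
\end{lemma}
\begin{proof}
Identify $\mathcal E=\her(\phi(1))$ with $E\otimes M_n$, and regard the matrix units $e_{\alpha\beta}$ as elements of $\mathcal E^{**}\subseteq I^{**}$. Given $n$ $E$-commutators $[V_\alpha,Y_\alpha]$, put $V=\sum_\alpha e_{\alpha1}V_\alpha$ and $Y=\sum_\alpha Y_\alpha e_{1\alpha}$. These lie in $I$, and $YV=\sum_\alpha Y_\alpha V_\alpha$. So
\[
\sum_\alpha[V_\alpha,Y_\alpha]-[V,Y]=\sum_\alpha V_\alpha Y_\alpha\otimes e_{11}-\sum_{\alpha,\beta}V_\alpha Y_\beta\otimes e_{\alpha\beta}\in E\otimes\mathfrak{sl}_n.
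\]
A sum of $2n$ $E$-commutators is thus a sum of two commutators and an element $X\in E\otimes\mathfrak{sl}_n$. It remains to show that $X\in\Sigma_2(\mathcal E)$.

Let $S=\sum_\alpha e_{\alpha+1,\alpha}$. Since $S$ and $S^*$ generate $M_n$, we have $\mathfrak{sl}_n=[S,M_n]+[S^*,M_n]$. By Cohen's factorization theorem, there are $e\in E_+$ and $X_1,X_2\in\mathcal E$ with
\[
X=[1\otimes S,(e^{6n}\otimes1)X_1]+[1\otimes S^*,(e^{6n}\otimes1)X_2].
\]
Put $T=e\otimes S$, and let $\mathcal R=\{[T,x]+[T^*,x']:x,x'\in\mathcal E\}$. This is a linear subspace contained in $\Sigma_2(\mathcal E)$. By \eqref{leibniz}, the set $\mathcal L=\{x\in\mathcal E:[x,\mathcal E]\subseteq\mathcal R\}$ is an algebra. It contains $T$ and $T^*$, and hence also
\[
\sum_{\alpha=1}^nT^{\alpha-1}(T^*)^{n-1}T^{n-\alpha}=e^{2n-2}\otimes1.
\]
By \eqref{smooth}, it contains $e^k\otimes1$ for all $k\geq6n-6$. So $e^{6n}\otimes1$, $e^{6n}\otimes S$ and $e^{6n}\otimes S^*$ are in $\mathcal L$. Finally, \eqref{leibniz} gives
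\[
[1\otimes S,(e^{6n}\otimes1)X_1]=[e^{6n}\otimes S,X_1]-[e^{6n}\otimes1,X_1(1\otimes S)]\in\mathcal R,
\]
and likewise for $S^*$. Thus $X\in\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Put $n=1+2\ell+2N_m$ and $R(m)=R_0(m,n)$. Suppose that $I$ has no irreducible representation of dimension less than $R(m)$. We prove that $\cc I=\Sigma_{13}(I)$.

Decompose $a\in\cc I$ as in Proposition \ref{corner}. By Proposition \ref{finite}, $b$ is a sum of $N_m$ commutators $[X,Y]$ in $B$. We have
\[
\Tr[X,Y]=\sum_{\sigma,\sigma'\in\{0,1\}}[X_{\sigma\sigma'},Y_{\sigma'\sigma}],
\]
and $[X_{\sigma\sigma'},Y_{\sigma'\sigma}]$ is an $E_\sigma$-commutator. So $a-[c,y]$ is a sum of $E_0$-commutators and $E_1$-commutators, with $n+1+2\ell+2N_m=2n$ of each kind. By Lemma \ref{pack}, $a\in\Sigma_{1+6+6}(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a\in\cc A$, and let $I$ be the common kernel of the irreducible representations of dimension less than $R(m)$. Apply Proposition \ref{propsmall} in $A/I$ and lift the solution. This gives $a'\in\Sigma_{\lfloor m/2\rfloor+2}(A)$ with
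\[
a-a'\in I\cap\cc A=\cc I=\Sigma_{13}(I).
\]
Hence $\cc A=\Sigma_{\lfloor m/2\rfloor+15}(A)$, which proves everything except the norm bound.

If no constant $C_m$ existed, there would be algebras $A_i$ and elements $a_i\in(A_i)_0$ of norm $1/i$ for which $C_m=i^2$ fails. Writing $(a_i)_i\in(\bigoplus_iA_i)_0$ as a sum of $\lfloor m/2\rfloor+15$ self-commutators gives a contradiction for large $i$.
\end{proof}

For completeness we recall the lower bound, which is due to \cite{PP} and \cite[Section 6]{Rob15}.

\begin{example}\label{lower}
Let $k=\lfloor m/2\rfloor$ and $X=\mathbb{CP}^k\times[0,1]^{m-2k}$. Let $\xi$ be the pullback to $X$ of the tautological line bundle. The algebra $A$ of endomorphisms of $1\oplus\xi$ is homogeneous of nuclear dimension $m$, and $a=\mathrm{diag}(1,-1)$ is in $A_0$. The upper left entry of $\sum_{j=1}^k[x_j^*,x_j]$ is at most $\sum_j|s_j|^2$, where the section $s_j$ of $\xi$ is the lower left entry of $x_j$. Since $c_1(\xi)^k\neq0$, these $k$ sections have a common zero. So $a$ is at distance at least $1$ from every sum of $k$ self-commutators.
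\end{example}

\begin{remark}
The optimal number of self-commutators in Theorem \ref{main} thus lies between $\lfloor m/2\rfloor+1$ and $\lfloor m/2\rfloor+15$. For $m\leq1$ it is not the lower value. Indeed, a rank one projection belongs to $\mathcal K_0$, and it is not a self-commutator in $\mathcal K$ because compact hyponormal operators are normal. We do not know whether $\lfloor m/2\rfloor+2$ terms always suffice.
\end{remark}

\begin{remark}
Robert's norm estimate can be kept at the cost of more terms. Apply Theorem \ref{main} to the error in \cite[Theorem 1.1]{Rob15}. Then each $a\in A_0$ is exactly a sum of $m+1$ self-commutators with $\|x\|^2\leq2\|a\|$ and $\lfloor m/2\rfloor+15$ self-commutators of elements of arbitrarily small norm.
\end{remark}

\end{document}
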